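\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\CH}{\operatorname{CH}}

\title{A prime power obstruction to maximum $h$-scattered subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call an $h$-scattered subspace of $V(r,q^n)$ absolute if it stays $h$-scattered when $\F_q$ is replaced by any finite extension of degree coprime to $n$. Write $r=a(h+1)+\rho$ with $0\le\rho\le h$. We prove that, if $n$ is a prime power, the largest dimension of such a subspace is exactly $an+\rho$, for all $q$ and $r$. If $n$ is not a prime power, it is $\lfloor rn/(h+1)\rfloor$ for all large $r$, provided that $(h+1)\mid rn$ or $\gcd(n,h+1)=1$. The same dichotomy holds, with no mention of base change, for a cyclic extension $L/K$ of an arbitrary field: the first value occurs when all finite extensions of $K$ have degree a power of one prime, and the second occurs otherwise. This determines the cyclic extensions over which linear MRD codes exist in all large admissible lengths. It also determines the largest dimension of a scattered subspace of $L^r$, for every cyclic extension and all large $r$. The upper bound is a computation modulo $p$ on a Grassmannian, and it applies to all $K$-linear rank-metric codes. For large prime $n$ and large $q$ we show moreover that, if $(h+1)\nmid r$, a subspace of dimension $\lfloor rn/(h+1)\rfloor$ already fails to be $h$-scattered over an extension whose degree is bounded independently of $n$.
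\end{abstract}

\maketitle

\section{Introduction}

Write $V(r,q^n)$ for $\F_{q^n}^r$. An $\F_q$-subspace $U$ that spans $V(r,q^n)$ is \emph{$h$-scattered} when no $h$-dimensional $\F_{q^n}$-subspace meets it in $\F_q$-dimension greater than $h$. For $h=1$ one says \emph{scattered}. The definition makes sense for any field extension $L/K$ of degree $n$. Our standing notation is
\[
1\le h\le n-2,\qquad w=h+1,\qquad r\ge w,\qquad r=aw+\rho\quad(0\le\rho<w).
\]
Blokhuis and Lavrauw \cite{BL} for $h=1$, and Csajb\'ok, Marino, Polverino and Zullo \cite{CMPZ} in general, proved that
\begin{equation}\label{eq:upper}
\dim U\le\frac{rn}{w}.
\end{equation}
A subspace attaining \eqref{eq:upper} is \emph{maximum}, and $r$ is \emph{admissible} if $w\mid rn$.

Maximum $h$-scattered subspaces are equivalent to $\F_{q^n}$-linear MRD codes of length $rn/w$; see \cite{ZZ}. The linear MRD conjecture of Neri and Zullo \cite[Conjecture~4.2]{NZ} predicts that they exist for all admissible $r$. The same survey proposes the study of $L$-linear codes over general extensions $L/K$.

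Direct sums of $a$ Gabidulin blocks and $\rho$ copies of $\F_q$ give $h$-scattered subspaces of dimension $an+\rho$. This meets \eqref{eq:upper} only for $\rho=0$, and it has been improved in several situations. The bound is attained for $h=1$ and $rn$ even \cite{BBL,BGMP,CMPZ17}, and for $(n,h)=(6,2)$ \cite{BGGM,BGGMN}. Scattered subspaces of dimension $n+2$ in $V(3,q^n)$, with $n\ge5$ odd, are known for infinitely many $q$ \cite{LLMT}. Giannoni and Neri \cite{GN} proved that \eqref{eq:upper} is attained for all large admissible $r$, by choosing a random subspace that is linear over an auxiliary field $\F_{q^s}$. The method is carried over to evasive subspaces in \cite{Giannoni}.

The direct sum uses nothing but a generator of the Galois group, whereas an auxiliary field is an additional piece of arithmetic. In this paper we ask whether such arithmetic is necessary, and how much of it is sufficient. For $m$ coprime to $n$, put
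\[
U_m=U\otimes_{\F_q}\F_{q^m}\le V(r,q^{mn}).
\]
This is the $\F_{q^m}$-span of $U$. We call $U$ \emph{absolutely $h$-scattered} if $U_m$ is $h$-scattered for every such $m$. The answer depends on the factorization of $n$.

\begin{theorem}\label{thm:main}
Let $q$ be any prime power.
\begin{enumerate}
\item If $n$ is a prime power, the largest dimension of an absolutely $h$-scattered subspace of $V(r,q^n)$ is $an+\rho$.
\item If $n$ is not a prime power, there is $r_0=r_0(n)$ such that this dimension is $\lfloor rn/w\rfloor$ whenever $r\ge r_0$ and either $w\mid rn$ or $\gcd(n,w)=1$.
\end{enumerate}
\end{theorem}

For instance, let $r$ be odd and large. Absolutely scattered subspaces reach the Blokhuis--Lavrauw bound $\lfloor rn/2\rfloor$ when $n$ is not a prime power, but they stop at $(r-1)n/2+1$ when it is. For prime power $n$, every subspace that improves on the direct sum, known or not, is destroyed by some extension of degree coprime to $n$. Close to the bound \eqref{eq:upper}, an extension of small degree is enough.

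\begin{theorem}\label{thm:bounded}
Suppose $w\nmid r$. Let $\epsilon\ge1$, put $B=(r(\epsilon+1))^{\epsilon+1}$, and let $n>B$ be prime. There is $q_0=q_0(n,r)$ with the following property. If $q\ge q_0$ and $U\le V(r,q^n)$ has dimension $(rn-\epsilon)/w$, then $U_m$ is not $h$-scattered for some $m\le B$.
\end{theorem}

Thus, for large prime $n$ and large $q$, no subspace of dimension $(3n-1)/2$ in $V(3,q^n)$ is scattered over all the fields $\F_{q^m}$ with $m\le36$.

Over arbitrary fields the dichotomy concerns ordinary $h$-scattered subspaces. A field is \emph{$p$-special} if all its finite extensions have degree a power of the prime $p$. An example is the union of the fields $\F_{q^m}$ with $p\nmid m$, which has a cyclic extension of every degree $p^e$.

\begin{theorem}\label{thm:fields}
Let $L/K$ be a cyclic extension of degree $n$.
\begin{enumerate}
\item If $K$ is $p$-special for some prime $p$, the largest dimension of an $h$-scattered $K$-subspace of $L^r$ is $an+\rho$.
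\item Otherwise, this dimension is $\lfloor rn/w\rfloor$ for all sufficiently large $r$ such that $w\mid rn$ or $\gcd(n,w)=1$.
\end{enumerate}
\end{theorem}

When $w$ is prime, one of the two conditions in (2) always holds. In that case, which includes scattered subspaces, Theorem~\ref{thm:fields} gives the largest dimension for every cyclic extension of every field and all large $r$. For general $w$ it identifies the cyclic extensions for which the existence theorem of \cite{GN} holds in all large admissible dimensions (Corollary~\ref{cor:mrd}). Corollary~\ref{cor:codes} gives the exact counterpart of the Singleton bound in case (1), for codes that are only $K$-linear.

Two questions are not settled here. Our upper bounds do not determine the largest $h$-scattered subspace over one fixed finite field, where subspaces that are not absolute are allowed. Also, part (2) of Theorems~\ref{thm:main} and~\ref{thm:fields} does not cover non-admissible $r$ when $1<\gcd(n,w)<w$.

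The proofs adapt several existing ideas. Finding low-rank matrices by a characteristic class computed modulo a prime goes back, over the reals and for $p=2$, to Stiefel, Hopf and Behrend \cite{Behrend}; see \cite{FL} for determinantal varieties and \cite{Pfister} for $p$-special fields. The contrast between prime powers and other integers parallels \"Ozaydin's work on the topological Tverberg problem \cite{Ozaydin}. The construction in Section~\ref{sec:poly} has the shape of the one in \cite{GN}, with the random matrix replaced by an explicit polynomial matrix. Section~\ref{sec:coprime} uses a version of Higman's linearization trick \cite{Higman}.

Section~\ref{sec:relations} sets up base change. Section~\ref{sec:obstruction} proves the upper bound, and Section~\ref{sec:bounded} proves Theorem~\ref{thm:bounded}. Sections~\ref{sec:poly} and~\ref{sec:coprime} contain the constructions. Section~\ref{sec:proofs} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:fields}.

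\section{Low-rank relations and base change}\label{sec:relations}

Let $L/K$ be cyclic of degree $n$, with Galois group $\langle\sigma\rangle$. By a \emph{base change} we mean a finite extension $K'/K$ for which $L'=L\otimes_KK'$ is a field. Then $L'/K'$ is cyclic, and we write $\sigma$ also for its generator $\sigma\otimes1$. Every extension of degree coprime to $n$ is a base change.

A \emph{test space over $K'$} is a $w$-dimensional $K'$-subspace $D$ of $L'$. Given a finite-dimensional $K$-space $U$ and a $K$-linear map $\iota:U\to L^r$, define
\[
\mu_D:D\otimes_KU\longrightarrow(L')^r,\qquad x\otimes u\longmapsto x\,\iota(u).
\]
For a subspace $U\le L^r$ we take $\iota$ to be the inclusion. The \emph{defect} of $U$ is $rn-w\dim U$. The first part of the next lemma is the criterion of \cite[Lemma~2.2]{GN}, written for arbitrary fields.

\begin{lemma}\label{lem:criterion}
\leavevmode
\begin{enumerate}
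\item Let $U\le L^r$ span $L^r$, and let $K'$ be a base change. Then $U\otimes K'$ is $h$-scattered if and only if $\mu_D$ is injective for all test spaces $D$ over $K'$.
\item If $\mu_D$ is injective for some test space over $K$, then $\iota$ is injective and the defect is nonnegative. If the defect is also less than $n$, then $\iota(U)$ spans $L^r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may assume $K'=K$. If $U$ is not $h$-scattered, it contains $K$-independent vectors $u_1,\dots,u_w$ with a nontrivial relation $\sum x_iu_i=0$ over $L$. The $x_i$ lie in a test space $D$, and $\mu_D$ kills $\sum x_i\otimes u_i\ne0$.

Conversely, a nonzero element of $\ker\mu_D$ gives at most $w$ vectors of $U$ that are independent over $K$ and dependent over $L$. Since $\dim U\ge r\ge w$, they extend to $w$ such vectors, and these lie in an $h$-dimensional $L$-subspace.

For (2), the injectivity of $\iota$ is clear. The image of $\mu_D$ lies in the $L$-span of $\iota(U)$, so $w\dim U\le n\dim_L\langle\iota(U)\rangle_L$. The remaining claims follow.
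\end{proof}

In particular, \eqref{eq:upper} holds over every field. The lemma also shows that direct sums preserve the $h$-scattered property over each base change, and they add defects.

We use the Moore determinant for cyclic extensions (see \cite{Guralnick} or \cite[Section~1.3]{NZ}). If $x_1,\dots,x_w\in L'$ are independent over $K'$, then
\begin{equation}\label{eq:moore}
\det\bigl(\sigma^j(x_i)\bigr)_{1\le i\le w,\ 0\le j<w}\ne0,
\end{equation}
and the same holds for any other generator in place of $\sigma$.

\begin{lemma}\label{lem:standard}
Let $U_{\mathrm{st}}=\{(y,\sigma y,\dots,\sigma^hy):y\in L\}$. Then $U_{\mathrm{st}}^{\,a}\oplus K^\rho\le L^r$ has dimension $an+\rho$ and is $h$-scattered over every base change.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_w$ be a basis of a test space. If $\sum_ix_i\sigma^j(y_i)=0$ for $0\le j<w$, then $\sum_i\sigma^{-j}(x_i)y_i=0$ for the same $j$. By \eqref{eq:moore} for $\sigma^{-1}$, all $y_i$ vanish. So $\mu_D$ is injective for $U_{\mathrm{st}}$, which has defect zero and therefore spans $L^w$. For $K\le L$, the map $\mu_D$ is the inclusion of $D$. Now apply Lemma~\ref{lem:criterion}.
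\end{proof}

We refer to $U_{\mathrm{st}}$ as the \emph{standard block}.

\section{An obstruction modulo \texorpdfstring{$p$}{p}}\label{sec:obstruction}

The following result holds over any field and involves no extension $L$.

\begin{theorem}\label{thm:obstruction}
Let $n$ be a power of the prime $p$, and let $1\le w<n$. Let $N=bn+c\ge1$ with $0\le c<n$, and put
\[
\nu=n\bigl(bw+\min\{c,w\}\bigr).
\]
If $C\le\Mat_{n\times N}(K)$ has codimension less than $\nu$, then $C\otimes K'$ contains a nonzero matrix of rank at most $w$ for some finite extension $K'/K$ of degree prime to $p$.
\end{theorem}
\begin{proof}
Let $G$ be the Grassmannian of $w$-dimensional subspaces of $K^n$, with tautological subbundle $\cS$ and quotient bundle $\cQ$. Let $\pi:P\to G$ be the bundle of lines in $\cS^{\oplus N}$. A point of $P$ consists of a subspace $D$ and a nonzero $n\times N$ matrix, up to scalars, with columns in $D$. Linear forms in the matrix entries are sections of $\mathcal O_P(1)$. Put $\zeta=c_1(\mathcal O_P(1))$. By the definition of Segre classes \cite[Sections~3.1 and~3.2]{Fulton},
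\begin{equation}\label{eq:segre}
\pi_*\zeta^{\,wN-1+j}=\bigl[c(\cS)^{-N}\bigr]_j,
\end{equation}
where $c(\cdot)$ is the total Chern class and $[\,\cdot\,]_j$ is the part of codimension $j$.

We claim that $c(\cS)^n=1$ in $\CH^*(G)/p$. The variety of complete flags in $K^n$ is a tower of projective bundles over $G$, so pullback to it is injective modulo $p$. There the Chern roots $\xi_1,\dots,\xi_n$ of the trivial bundle satisfy $\prod_i(X-\xi_i)=X^n$. Hence $\xi_i^n=0$ for all $i$. As $n$ is a power of $p$,
\[
c(\cS)^n=\prod_{i=1}^w(1+\xi_i)^n\equiv\prod_{i=1}^w(1+\xi_i^n)=1\pmod p,
\]
which proves the claim. Since $c(\cS)c(\cQ)=1$, we obtain
\[
c(\cS)^{-N}\equiv c(\cQ)^{c}\equiv c(\cS)^{n-c}\pmod p.
\]

If $c\le w$, put $j=c(n-w)$. The part of $c(\cQ)^c$ of codimension $j$ is $c_{n-w}(\cQ)^c$. By Pieri's formula it is the Schubert class of a rectangle with $c$ rows and $n-w$ columns. If $c>w$, put $j=w(n-c)$. The part of $c(\cS)^{n-c}$ of codimension $j$ is $c_w(\cS)^{n-c}$. Up to sign, it is the Schubert class of a rectangle with $w$ rows and $n-c$ columns. In both cases the rectangle fits in the $w\times(n-w)$ box, and $wN+j=\nu$. Let $\alpha$ be the dual Schubert class \cite[Section~14.7]{Fulton}. Then \eqref{eq:segre} gives
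\begin{equation}\label{eq:degree}
\deg\bigl(\zeta^{\nu-1}\cdot\pi^*\alpha\bigr)\equiv\pm1\pmod p.
\end{equation}

Write $C$ as the common kernel of $\nu-1$ linear forms, some of which may be zero, and let $\widetilde Z\subseteq P$ be their zero scheme. Intersecting with the first Chern class of a line bundle gives a class supported on the zeros of any chosen section \cite[Section~2.3]{Fulton}. Therefore $\zeta^{\nu-1}\cdot\pi^*\alpha$ is represented by a zero-cycle on $\widetilde Z$, whatever the dimension of $\widetilde Z$. By \eqref{eq:degree}, some closed point of $\widetilde Z$ has degree prime to $p$. Its residue field is the required $K'$.
\end{proof}

\begin{corollary}\label{cor:upper}
Let $n$ be a power of $p$. If $U\le L^r$ is $h$-scattered over every finite extension of $K$ of degree prime to $p$, then $\dim U\le an+\rho$.
\end{corollary}
\begin{proof}
Write $\dim U=bn+c$ with $0\le c<n$. The kernel $C$ of $L\otimes_KU\to L^r$ is a space of $n\times\dim U$ matrices of codimension $rn$. A matrix of rank at most $w$ in $C\otimes K'$ lies in $\ker\mu_D$ for some test space $D$ over $K'$. By Lemma~\ref{lem:criterion} and Theorem~\ref{thm:obstruction},
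\[
aw+\rho=r\ge bw+\min\{c,w\}.
\]
Thus either $b<a$, or $b=a$ and $c\le\rho$.
\end{proof}

\begin{corollary}\label{cor:codes}
Let $n$ be a power of $p$, and suppose that $K$ has a cyclic extension of degree $n$. Let $2\le d\le n$ and $N=bn+c\ge1$ with $0\le c<n$. Consider the $K$-linear codes in $\Mat_{n\times N}(K)$ that have minimum rank distance at least $d$ over every finite extension of degree prime to $p$. Their largest dimension is
\[
n\bigl(b(n-d+1)+\max\{c-d+1,0\}\bigr).
\]
For $N\ge n$, this equals the Singleton bound $N(n-d+1)$ if and only if $n\mid N$.
\end{corollary}
\begin{proof}
The stated number is $nN-\nu$ for $w=d-1$, so Theorem~\ref{thm:obstruction} gives the upper bound. For equality, take the kernel of the multiplication map of $U_{\mathrm{st}}^{\,b}\oplus U_0$. Here $U_0=K^c\le L^c$ if $c\le w$, and $U_0$ is a $c$-dimensional subspace of $U_{\mathrm{st}}$ otherwise. This kernel has codimension at most $\nu$. The proof of Lemma~\ref{lem:standard}, which is also valid for $w=1$, shows that it has the required distance. The last claim is a direct comparison.
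\end{proof}

\begin{example}
For $(n,h)=(8,3)$ and $r\ge10$, the subspaces of \cite{GN} have dimension $2r$. An absolutely $3$-scattered subspace has dimension at most $2r-\rho$. So, when $4\nmid r$, every maximum $3$-scattered subspace of $V(r,q^8)$ fails over some extension of odd degree. Similarly, $V(3,q^8)$ has scattered subspaces of dimension $12$, while the largest absolutely scattered ones have dimension $9$.
\end{example}

\section{Extensions of bounded degree}\label{sec:bounded}

Theorem~\ref{thm:obstruction} does not use linearity over $L$. That linearity limits the number of components of the locus of bad test spaces, and this gives Theorem~\ref{thm:bounded}. We use two standard facts. A closed subset of affine $k$-space defined by polynomials of degree at most $e$ has at most $e^k$ irreducible components \cite{Heintz}. A geometrically irreducible projective variety over a finite field has a rational point if the field is large enough in terms of the degree and the ambient dimension \cite{LW}.

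\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
We may assume that $U$ spans $V=V(r,q^n)$. Put $N=\dim U$, $L=\F_{q^n}$ and $\Omega=\overline{\F}_q$. Since $r>w$, we have $n>B\ge(w+1)(\epsilon+1)$. Let $G$ be the Grassmannian of $w$-dimensional subspaces of the $\F_q$-space $L$. Let $Z\subseteq G$ be the locus where $\cS\otimes U\to V\otimes\mathcal O_G$ is not injective. By Lemma~\ref{lem:criterion}, it suffices to find a point of $Z$ over $\F_{q^m}$ with $m\le B$.

\emph{Step 1: a subvariety whose number of conjugates is prime to $n$.}
In the notation of Section~\ref{sec:obstruction}, $Z$ is the image of the zero scheme of $rn=wN+\epsilon$ sections of $\mathcal O_P(1)$. By \eqref{eq:segre}, the class $[c(\cS)^{-N}]_{\epsilon+1}$ is represented by a cycle supported on $Z$. Since $w+\epsilon+1\le n$, the subspaces lying between fixed spaces of dimensions $w-1$ and $w+\epsilon+1$ form a linear space $\Lambda\cong\PP^{\epsilon+1}$ in $G$. On $\Lambda$ we have $c(\cS)=1-H$, with $H$ the hyperplane class. Hence the intersection number of our cycle with $\Lambda$ is
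\[
\binom{N+\epsilon}{\epsilon+1}.
\]
This is prime to $n$. Indeed, suppose $n\mid N+j$ with $0\le j\le\epsilon$. Then $wj\equiv\epsilon\pmod n$, and $n>w\epsilon$ forces $wj=\epsilon$. This gives $w\mid rn$ and so $w\mid r$, a contradiction.

Therefore $Z$ contains an integral $\F_q$-subvariety of codimension $\epsilon+1$ in $G$ whose intersection number with $\Lambda$ is prime to $n$. Over $\Omega$ it splits into $k$ conjugate components, all with the same intersection number. So $n\nmid k$. Let $A$ be one of these components.

\emph{Step 2: counting components.}
Identify $L\otimes\Omega$ with $\Omega^n$ by $x\otimes\lambda\mapsto(x^{q^i}\lambda)_{i\in\Z/n\Z}$. An ordered basis of a point of $G(\Omega)$ becomes an $n\times w$ matrix $(\xi_{ij})$ of rank $w$. The Frobenius map $F$ acts by $(F\xi)_{ij}=\xi_{i-1,j}^{\,q}$. Let $\widehat Z$ and $\widehat A$ be the preimages of $Z$ and $A$ in the space of these matrices. Since $\GL_w$ is irreducible, taking preimages preserves irreducible components and codimensions.

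We have $V\otimes\Omega=\bigoplus_iV_i$ with $\dim V_i=r$. In the matrix of the multiplication map, the variables $\xi_{i1},\dots,\xi_{iw}$ occur only in the $r$ rows belonging to $V_i$, and they occur linearly. Thus $\widehat Z$ is defined by minors of degree at most $r$ in each such group of variables.

For a set $T$ of $\epsilon+1$ coordinates, call an irreducible subvariety \emph{$T$-dominant} if it dominates the affine space of the remaining coordinates. The generic fibre of $\widehat Z$ over that space is an open part of a closed subset of affine $(\epsilon+1)$-space, defined by equations of degree at most $r(\epsilon+1)$. Consequently
\begin{equation}\label{eq:count}
\widehat Z\text{ has at most }B\text{ irreducible components that are $T$-dominant.}
\end{equation}

\emph{Step 3: a component with few conjugates.}
As $\widehat A$ has codimension $\epsilon+1$, it is $T$-dominant for some $T$. Let $Y$ be a component of $\widehat Z$ containing $\widehat A$, and let $m$ be the length of its $F$-orbit. All the components $F^{kj}Y$ contain $\widehat A$, so they are $T$-dominant. By \eqref{eq:count}, $F^{kk'}Y=Y$ for some $1\le k'\le B<n$. Thus $m$ divides $kk'$ and is coprime to $n$.

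Now $F^jY$ is $T$-dominant if and only if $Y$ is $(T-j)$-dominant, where $T-j$ is obtained by shifting the row indices. This condition depends only on $j$ modulo $n$, and it holds when $m\mid j$. Hence it holds for all $j$, and \eqref{eq:count} gives $m\le B$.

The image of $Y$ in $G$ is a geometrically irreducible component of $Z$ defined over $\F_{q^m}$. Its degree in the Pl\"ucker embedding is bounded in terms of $n$ and $r$. For $q\ge q_0(n,r)$ it therefore has a point over $\F_{q^m}$.
\end{proof}

\section{A construction with a polynomial parameter}\label{sec:poly}

In this section and the next, $L/K$ is cyclic of degree $n$, and $\theta$ is a primitive element of $L$. We make the following assumption.

\begin{quote}
(H) For each prime $p\mid n$ we are given an irreducible polynomial $f_p\in K[z]$ whose degree $s_p$ is prime to $p$ and greater than $n^3$.
\end{quote}

A base change is \emph{permitted} if all the $f_p$ stay irreducible over it. A subspace is \emph{stable} if it is $h$-scattered over every permitted base change, including $K$ itself. Put
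\[
g=\gcd(n,w),\qquad\ell=w/g,\qquad t=n/g,
\]
so that $n\ell=wt$.

\begin{lemma}\label{lem:matrix}
There is an $\ell\times t$ matrix $A(z)$ over $L[z]$, with entries of degree less than $n$, with the following property. For every base change $K'$ and every test space $D$ over $K'$, the $K'[z]$-linear map
\[
D\otimes_{K'}K'[z]^t\longrightarrow L'[z]^\ell,\qquad x\otimes v\longmapsto xA(z)v,
\]
has a nonzero determinant $\Delta_D(z)$, of degree less than $n^3$.
\end{lemma}
\begin{proof}
The map
\[
L[z]\longrightarrow L\otimes_KL\cong L^n,\qquad xz^e\longmapsto\bigl(\sigma^k(x)\theta^e\bigr)_{0\le k<n},
\]
is a ring homomorphism, and it is bijective on the polynomials of degree less than $n$. For $0\le i<\ell$ and $0\le j<t$, let $A_{ij}(z)$ be the polynomial of degree less than $n$ that maps to the indicator vector of
\[
\{k:\ 0\le k<n,\ jw\le in+k<(j+1)w\}.
\]

Both modules in the statement are free of rank $wt$ over $K'[z]$. In bases defined over $K'$, the entries of the map have degree less than $n$. Hence $\deg\Delta_D\le wt(n-1)<n^3$.

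Specialize $z$ to $\theta\in L'$. The target becomes $(L'\otimes_{K'}L')^\ell\cong(L')^{n\ell}$, and we number its coordinates by $e=in+k$. Let $v_j$ be the $j$-th unit vector. The image of $x\otimes v_j$ has coordinate $\sigma^e(x)$ for $jw\le e<(j+1)w$, and its other coordinates are zero. The matrix is therefore block diagonal, and each block is a conjugate of the Moore matrix of a basis of $D$. By \eqref{eq:moore}, $\Delta_D(\theta)\ne0$.
\end{proof}

\begin{proposition}\label{prop:admissible}
Assume \textup{(H)}. For every sufficiently large admissible $r$, there is a stable subspace of $L^r$ of dimension $rn/w$. The threshold depends only on $n$ and the degrees $s_p$.
\end{proposition}
\begin{proof}
Fix $p\mid n$, put $E=K[z]/(f_p)$, and consider
\[
\iota:E^t\longrightarrow(L\otimes_KE)^\ell\cong L^{\ell s_p},\qquad v\longmapsto A(z)v.
\]
The defect is $n\ell s_p-wts_p=0$. For a test space $D$ over a permitted $K'$, the map $\mu_D$ is the reduction modulo $f_p$ of the map in Lemma~\ref{lem:matrix}. The ring $K'[z]/(f_p)$ is a field, and $\Delta_D$ is nonzero in it because $\deg\Delta_D<s_p$. So $\mu_D$ is bijective. By Lemma~\ref{lem:criterion}, the image of $\iota$ is a stable maximum subspace of $L^{\ell s_p}$.

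The standard block is a stable maximum subspace of $L^{\ell g}$. The integers $g$ and $s_p$, for $p\mid n$, have no common prime factor. Direct sums therefore give all large multiples of $\ell$, and the multiples of $\ell$ are exactly the admissible dimensions.
\end{proof}

\section{The integer bound in the coprime case}\label{sec:coprime}

Assume now that $\gcd(n,w)=1$, so that $\sigma^w$ generates the Galois group. We show that a code that is only $K$-linear can be turned into an $h$-scattered subspace with the same defect. The reason is that a standard block can apply $\sigma^w$, up to a scalar depending on the test space.

\begin{lemma}\label{lem:twist}
Let $x_1,\dots,x_w$ be a basis of a test space over $K'$. There is $\eta\in(L')^*$ with the following property. Let $y_1,\dots,y_w\in L'$, and put $Y_j=\sum_ix_i\sigma^j(y_i)$. If $Y_1=\dots=Y_{w-1}=0$, then
\[
(-1)^{w+1}Y_w=\eta\,\sigma^w(\eta^{-1}Y_0).
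\]
\end{lemma}
\begin{proof}
Put $\delta=\det(\sigma^{-j}(x_i))_{1\le i\le w,\ 0\le j<w}$, which is nonzero by \eqref{eq:moore}. The row $(\sigma^{-j}(Y_j))_{0\le j\le w}$ is the linear combination, with coefficients $y_i$, of the rows $(\sigma^{-j}(x_i))_{0\le j\le w}$. So the determinant of these $w+1$ rows vanishes. Expanding it along the first row gives
\[
Y_0\,\sigma^{-1}(\delta)+(-1)^w\sigma^{-w}(Y_w)\,\delta=0.
\]
Thus $(-1)^{w+1}Y_w=\gamma\,\sigma^w(Y_0)$, where $\gamma=\sigma^{w-1}(\delta)/\sigma^w(\delta)$ has norm $1$. Hilbert's Theorem~90 for the generator $\sigma^w$ gives $\eta$ with $\gamma=\eta/\sigma^w(\eta)$.
\end{proof}

\begin{proposition}\label{prop:linearize}
Let $\Phi:L^N\to L^{r_1}$ be $K$-linear, and put
\[
N'=N+n(n-1)N,\qquad r'=r_1+w(n-1)N.
\]
There is a $K$-linear map $\iota:K^{N'}\to L^{r'}$, of defect $r_1n-wN$, with the following property. If $K'$ is a base change and $\Phi\otimes K'$ is injective on $D^N$ for all test spaces $D$ over $K'$, then $\mu_D$ is injective for all these $D$.
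\end{proposition}
\begin{proof}
Every $K$-linear endomorphism of $L$ is an $L$-linear combination of powers of $\sigma^w$. Hence
\[
\Phi=\sum_{k=0}^{n-1}\Phi_k\sigma^{wk},\qquad\Phi_k\in\Mat_{r_1\times N}(L),
\]
with $\sigma$ acting coordinatewise. Identify $K^{N'}$ with $K^N\oplus(L^N)^{n-1}$. For an element $(u,y_1,\dots,y_{n-1})$ of this space, put $v_0=u$ and $v_k=(-1)^{w+1}\sigma^w(y_k)$ for $k\ge1$. Let its image under $\iota$ consist of the vectors
\[
\sum_{k=0}^{n-1}\Phi_kv_k\in L^{r_1},\qquad
\bigl(y_k-v_{k-1},\ \sigma y_k,\ \dots,\ \sigma^{w-1}y_k\bigr)\in L^{wN}\quad(1\le k<n).
\]
The defect is $r'n-wN'=r_1n-wN$.

Let $x_1,\dots,x_w$ be a basis of $D$, and suppose that $\sum_ix_i\otimes(u_i,y_{1i},\dots,y_{n-1,i})$ lies in $\ker\mu_D$. Here $u_i\in(K')^N$ and $y_{ki}\in(L')^N$. Put
\[
W_0=\sum_ix_iu_i\in D^N,\qquad Y_{kj}=\sum_ix_i\sigma^j(y_{ki}),\qquad W_k=(-1)^{w+1}Y_{kw}\quad(k\ge1).
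\]
The kernel equations are
\[
\sum_k\Phi_kW_k=0,\qquad Y_{k0}=W_{k-1},\qquad Y_{kj}=0\quad(0<j<w).
\]
Lemma~\ref{lem:twist}, applied in each coordinate, gives $W_k=\eta\,\sigma^w(\eta^{-1}W_{k-1})$. By induction, $W_k=\eta\,\sigma^{wk}(\eta^{-1}W_0)$. The first equation now reads $\Phi(\eta^{-1}W_0)=0$. Since $\eta^{-1}D$ is again a test space, $W_0=0$. Hence all $u_i$ and all $W_k$ vanish. Then $Y_{kj}=0$ for $0\le j<w$, and all $y_{ki}$ vanish as in Lemma~\ref{lem:standard}.
\end{proof}

\begin{proposition}\label{prop:coprime}
Assume \textup{(H)} and $\gcd(n,w)=1$. For every sufficiently large $r$, there is a stable subspace of $L^r$ of dimension $\lfloor rn/w\rfloor$. The threshold depends only on $n$ and the degrees $s_p$.
\end{proposition}
\begin{proof}
For $x\in L$ and $0\le j<w$, let $\beta_j(x)\in K[z]$ be the polynomial of degree less than $n$ whose value at $\theta$ is $\sigma^j(x)$. The maps $\beta_j$ are $K$-linear, and the description remains valid after base change. For $p\mid n$ and $E=K[z]/(f_p)$, define
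\[
L^{s_p}\cong L\otimes_KE\longrightarrow E^w\cong K^{ws_p},\qquad x\otimes e\longmapsto\bigl(\beta_j(x)e\bigr)_{0\le j<w}.
\]
Let $D$ be a test space over a permitted base change, with basis $x_1,\dots,x_w$. The restriction of this map to $D^{s_p}\cong D\otimes_KE$ has determinant $\det(\beta_j(x_i))$ modulo $f_p$. This polynomial has degree at most $w(n-1)<s_p$, and it is nonzero at $\theta$ by \eqref{eq:moore}. So the restriction is injective. Taking direct sums, we get a map $L^N\to K^{wN}$ with the same property whenever $N$ is a sum of degrees $s_p$.

Fix $0\le\epsilon<w$. The $s_p$ generate $\Z/n\Z$, and $w$ is invertible modulo $n$. Hence there is such an $N$ with $wN\equiv-\epsilon\pmod n$. Put $r_1=(wN+\epsilon)/n$, and compose with a $K$-linear injection $K^{wN}\to L^{r_1}$. Proposition~\ref{prop:linearize} and Lemma~\ref{lem:criterion} give a stable subspace of defect $\epsilon$ in some $L^{r_\epsilon}$.

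We have $r_\epsilon n\equiv\epsilon\pmod w$, so the $r_\epsilon$ represent all residues modulo $w$. Adding standard blocks, we obtain a stable subspace of defect less than $w$ in $L^r$ for every $r\ge\max_\epsilon r_\epsilon$. Its dimension is $\lfloor rn/w\rfloor$.
\end{proof}

\section{The two dichotomies}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemma~\ref{lem:standard} and Corollary~\ref{cor:upper}.

For (2), let $p\mid n$. Choose a prime $p'\ne p$ dividing $n$, and let $s_p$ be the least power of $p'$ greater than $n^3$. Let $f_p\in\F_q[z]$ be irreducible of degree $s_p$. Then (H) holds, with degrees that do not depend on $q$. If $m$ is coprime to $n$, it is coprime to every $s_p$, so $\F_{q^m}$ is permitted. Hence stable subspaces are absolutely $h$-scattered. Propositions~\ref{prop:admissible} and~\ref{prop:coprime} and the bound \eqref{eq:upper} finish the proof.
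\end{proof}

For arbitrary fields it remains to verify (H). We use the Artin--Schreier theorem: a nontrivial finite subgroup of an absolute Galois group has order $2$, and its fixed field is real closed.

\begin{lemma}\label{lem:degrees}
Suppose that $K$ has a cyclic extension of prime degree $p$ and is not $p$-special. Then $K[z]$ contains irreducible polynomials of arbitrarily large degree prime to $p$.
\end{lemma}
\begin{proof}
If $K$ is imperfect of characteristic $p'\ne p$, take $z^{(p')^k}-\lambda$, where $\lambda$ is not a $p'$-th power. Otherwise all inseparable degrees over $K$ are powers of $p$, so the absolute Galois group $\Gamma$ of $K$ is not a pro-$p$ group. Let $\Pi$ be a Sylow pro-$p$ subgroup of $\Gamma$. Open subgroups containing $\Pi$ have index prime to $p$. If $\Pi$ has infinite index, these indices are unbounded, and the primitive element theorem gives the result.

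Suppose that $\Pi$ has finite index. Then the Sylow subgroups of $\Gamma$ for the other primes are finite. By the Artin--Schreier theorem, $p$ is odd, $[\Gamma:\Pi]=2$, and $\Gamma$ contains an involution $\tau$ whose fixed field $R$ is real closed. An element commuting with $\tau$ induces a $K$-automorphism of $R$. This automorphism preserves the order, and $R$ is algebraic over $K$, so it is the identity. Thus no nontrivial element of $\Pi$ commutes with $\tau$.

Let $\chi:\Gamma\to\Z/p\Z$ be a continuous surjection, and choose $x\in\Pi$ with $\chi(x)\ne0$. The element $y=x^{-1}\tau x\tau$ lies in $\Pi$ and satisfies $\tau y\tau=y^{-1}$ and $\chi(y)=0$. As $p$ is odd, $y$ has a square root $y^{1/2}$ in the closed subgroup it generates. Then $u=xy^{1/2}\in\Pi$ satisfies
\[
\tau u\tau=xy\,y^{-1/2}=u,\qquad\chi(u)=\chi(x)\ne0.
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
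If $K$ is $p$-special, then $n$ is a power of $p$, and $K$ has no nontrivial finite extension of degree prime to $p$. Part (1) follows from Lemma~\ref{lem:standard} and Corollary~\ref{cor:upper}.

Otherwise Lemma~\ref{lem:degrees} applies to every prime $p\mid n$, so (H) holds. Part (2) follows from Propositions~\ref{prop:admissible} and~\ref{prop:coprime} and the bound \eqref{eq:upper}.
\end{proof}

An $L$-linear code in $L^N$ with $N\ge n$ and minimum rank distance $d$ is MRD if its $K$-dimension is $N(n-d+1)$. This requires $n\mid(d-1)N$, and we call such lengths admissible.

\begin{corollary}\label{cor:mrd}
Let $L/K$ be cyclic of degree $n$, and let $3\le d\le n$ with $\gcd(n,d-1)>1$. The following are equivalent:
\begin{enumerate}
\item $L$-linear MRD codes of minimum distance $d$ exist in all sufficiently large admissible lengths;
\item a $K$-linear MRD code of $n\times N$ matrices with minimum distance $d$ exists for some $N>n$ not divisible by $n$;
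\item there is no prime $p$ for which $K$ is $p$-special.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $\gcd(n,d-1)>1$, there are arbitrarily large admissible lengths not divisible by $n$. So (1) implies (2). Corollary~\ref{cor:codes} shows that (2) implies (3).

Assume (3), put $w=d-1$, and let $N$ be large and admissible. By Theorem~\ref{thm:fields} there is an $h$-scattered subspace $U$ of dimension $N$ in $L^r$, where $r=wN/n$. The kernel of $L\otimes_KU\to L^r$ is an $L$-linear code of length $N$ and $K$-dimension $N(n-w)$. Its minimum distance is at least $d$ by Lemma~\ref{lem:criterion}, so it is MRD with minimum distance $d$.
\end{proof}

\end{document}
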